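\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\actson}{\curvearrowright}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\E}{\mathbb{E}}

\title{Recurrence and Stabilizers of Actions of\\ Lattices and Commensurators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Creutz and Peterson: an ergodic measure-preserving action of a dense commensurator of a lattice in a Howe-Moore group has finite stabilizers or is weakly amenable on the lattice, provided the commensurator meets compact normal subgroups in finite sets. Under property $(T)$, the second alternative means that the lattice has finite orbits. Their theorem on irreducible lattices in products follows.

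The proof rests on martingale convergence and Poincar\'e recurrence. It uses no boundary, no factor theorem and no normal subgroup theorem.
\end{abstract}

\section{Introduction}

By the Normal Subgroup Theorem of Margulis \cite{Ma91}, an irreducible lattice in a center-free semisimple group of higher rank has no nontrivial normal subgroup of infinite index. Stuck and Zimmer \cite{SZ94} showed that, for real groups with property $(T)$, the stabilizers of ergodic measure-preserving actions of the lattice are equally constrained. Margulis' theorem was carried over to lattices in products of locally compact groups by Bader and Shalom \cite{BS06}, and to dense commensurators of lattices by Creutz and Shalom \cite{CS14}. Creutz and Peterson \cite{CP17} then proved the theorem on stabilizers for commensurators in Howe-Moore groups, and deduced it for lattices in products with a totally disconnected factor.

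All of these proofs play amenability against property $(T)$, and obtain amenability from a factor theorem for the Poisson boundary. In \cite{CP17} this step requires a theory of relatively contractive maps, leading to a piecewise Intermediate Factor Theorem. A second step, which brings in the Howe-Moore property, relies on the theorem of Creutz and Shalom and on the Hall-Kulatilaka theorem about locally finite groups. Gaussian actions connect the two.

The later approaches known to us also go through boundary theory. Creutz \cite{Cr17} and Hartman and Tamuz \cite{HT16} use intermediate factor theorems to treat further product groups. Creutz and Peterson \cite{CP13} and Bader, Boutonnet, Houdayer and Peterson \cite{BBHP22} obtain results on stabilizers from stronger results on characters, by studying completely positive maps on von Neumann algebras over the boundary. Machado and Yifrach \cite{MY26} have recently removed property $(T)$ for lattices in real semisimple groups; they take the amenability step from \cite{HT16}.

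Our aim is to prove the theorem of \cite{CP17} directly. One elementary lemma on bounded harmonic functions replaces both the factor theorem and the appeal to \cite{CS14}.

\subsection{Main Results}

The main theorem is the following. An action is called weakly amenable if its orbit equivalence relation is amenable.

\begin{theorem*}[Theorem \ref{T:main}; {\cite[\S 1.1]{CP17}}]
Let $\Gamma$ be a lattice in a noncompact locally compact second countable group $G$ with the Howe-Moore property. Let $\Lambda$ be a countable dense subgroup of $G$ which contains and commensurates $\Gamma$ and meets each compact normal subgroup of $G$ in a finite set.

If an ergodic measure-preserving action of $\Lambda$ does not have finite stabilizers, then its restriction to $\Gamma$ is weakly amenable. If moreover $G$ has property $(T)$, then this restriction has finite orbits.
\end{theorem*}

The proof occupies Sections \ref{S:harm} to \ref{S:HM}. Beyond the standard facts in Section \ref{S:prelim}, it quotes only the martingale convergence theorem, the Poincar\'e recurrence theorem and the Arzel\`a-Ascoli theorem. The assumptions of \cite[\S 7.4]{CP17} that $G$ be compactly generated and that $\Gamma$ be finitely generated and not virtually abelian, which are automatic under property $(T)$, are never needed. We also recover the form of the theorem in which the Howe-Moore property is replaced by a hypothesis on the actions of $G$ (Theorem \ref{T:general}).

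The same lemmas give the result on lattices in products.

\begin{theorem*}[Theorem \ref{T:products}; {\cite[Theorem 9.1]{CP17}}]
Let $G$ be a product of two or more simple, nondiscrete, noncompact, locally compact second countable Howe-Moore groups. Suppose that some factor is totally disconnected, that some factor has property $(T)$, and that all connected factors have property $(T)$. Then an ergodic measure-preserving action of an irreducible lattice in $G$ has finite stabilizers or finite orbits.
\end{theorem*}

The statements on lattices in semisimple groups in \cite[\S 10]{CP17} are deduced there from this theorem and, when the group is real or simple, from earlier work of Stuck, Zimmer and Nevo. We do not repeat that deduction or reprove those earlier cases. Nor do we revisit the correspondence between invariant random subgroups in \cite[\S 6]{CP17}.

\subsection{Harmonic Functions and Recurrence}

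A bounded harmonic function $f$ is asymptotically constant near a typical path $\omega_n$ of the random walk on $G$. Hence $f$ is invariant under an element $\lambda$ as soon as, infinitely often, the value $f(\lambda\omega_n)$ is taken by $f$ at a bounded distance from $\omega_n$. We use this twice. It applies trivially if $\lambda$ has a bounded conjugacy class. It also applies if $\lambda$ fixes a point $x$ and $f$ is invariant under the stabilizer $\Gamma_x$: whenever the walk returns to the fixed set of $\lambda$, a commutator lying in $\Gamma_x$ moves $\lambda\omega_n$ back near $\omega_n$. This gives the key statement.

\begin{theorem*}[Theorem \ref{T:key}]
Let $\Gamma<G$ be a lattice and let $\Lambda<G$ be a countable group containing and commensurating $\Gamma$. In any measure-preserving action of $\Lambda$, for almost every $x$, each bounded harmonic function on $G$ that is invariant under $\Gamma_x$ is invariant under $\overline{\Lambda_x}$.
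\end{theorem*}

In a Howe-Moore group, mixing shows that either $\Lambda_x$ is dense or all of its elements have bounded conjugacy classes. If $\Lambda_x$ is infinite, then in both cases the $\Gamma_x$-invariant harmonic functions turn out to be constant, and weak amenability follows.

\subsection{Sources of the Ideas}

Several ingredients come from \cite{CP17}: the invariant random subgroup $\overline{\Lambda_x}$, the commutator (used in \cite[\S 7.3]{CP17} for a different purpose), and the reduction of lattices in products to commensurators. Theorem \ref{T:key} is a counterpart for harmonic functions of the consequence that Creutz and Peterson draw from their factor theorem. What we believe to be new is its direct proof, and the argument of Section \ref{S:HM}.

Lemma \ref{L:period} is a variant of the classical martingale argument for periods of harmonic functions, and Corollary \ref{C:bounded} belongs to that tradition; see Dynkin and Malyutov \cite{DM61}, Azencott \cite{Az70}, Lin and Zaidenberg \cite{LZ98}, and the history in \cite{EK19}. Recurrence of the walk on $G/\Gamma$ was combined with convergence to the boundary by Peterson \cite[Lemma 5.1]{Pe14}; see also \cite[Lemma 2.2]{BH22}. Glasner and Lederle \cite{GL22} use Poincar\'e recurrence and commutators to study stabilizers in certain arithmetic groups. That the Liouville property implies amenability is well known \cite{Ka05}, and Hartman and Tamuz \cite{HT16} apply it to invariant random subgroups. The tension between mixing and fixed points is exploited by Tucker-Drob \cite{TD15}, and Lemma \ref{L:T} is a form of \cite[Lemma 1.5]{SZ94}. We prove each of these facts in the form in which we need it.

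\section{Preliminaries}\label{S:prelim}

\subsection{Lattices and Commensurators}

All topological groups are locally compact and second countable. We write $\Gamma<_c\Lambda$ if $\Gamma<\Lambda$ and $\Gamma\cap\lambda^{-1}\Gamma\lambda$ has finite index in $\Gamma$ for every $\lambda\in\Lambda$. A group containing a lattice is unimodular, and a lattice in a group with property $(T)$ has property $(T)$ \cite[Proposition B.2.2 and Theorem 1.7.1]{BHV08}.

\subsection{Weakly Amenable Actions}

Measure-preserving actions are Borel actions on standard probability spaces. Given $\Lambda\actson(X,\nu)$, we write $\Lambda_x$ for the stabilizer of $x$ and $\Fix(\lambda)$ for the set of points fixed by $\lambda$. The phrases \emph{finite stabilizers} and \emph{finite orbits} refer to almost every point.

We use Reiter's form of the definition of an amenable equivalence relation; for its equivalence with the other forms see \cite{CFW81}, \cite{Ka97}. Thus an action of a countable group $\Gamma$ is \textbf{weakly amenable} if there are probability measures $p_n^x$ on the orbits $\Gamma x$, with $p_n^x(y)$ Borel in $(x,y)$, such that
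\begin{equation}\label{E:reiter}
\|p_n^{\gamma x}-p_n^x\|_1\to0\qquad\text{for all $\gamma\in\Gamma$ and almost all $x$.}
\end{equation}

\subsection{Invariant Random Subgroups}

The closed subgroups of $G$ form a compact metrizable space $S(G)$ in the Chabauty topology, and $G$ acts on it continuously by conjugation. Its Borel sets are generated by the sets $\{L:L\cap U\neq\emptyset\}$ with $U$ open. An \textbf{invariant random subgroup} is an invariant probability measure on $S(G)$.

Let $\Lambda\actson(X,\nu)$ be an ergodic measure-preserving action of a countable group, and let $\tau:\Lambda\to G$ be a homomorphism with dense image. The map $x\mapsto\overline{\tau(\Lambda_x)}$ is Borel and equivariant. Its law is invariant and ergodic under $\tau(\Lambda)$, so by density it is an ergodic invariant random subgroup of $G$.

\subsection{The Howe-Moore Property}

A group $G$ has the \textbf{Howe-Moore property} if, in every continuous unitary representation $\pi$, the operators $\pi(g)$ converge weakly, as $g\to\infty$, to the projection onto the $G$-invariant vectors. Ergodic measure-preserving actions of $G$ are then mixing. Also, a vector fixed by a noncompact closed subgroup is fixed by $G$. Applying this to $L^2(G/L)$, we see that a proper closed subgroup $L$ which is normal or open must be compact.

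\section{Bounded Harmonic Functions}\label{S:harm}

Fix a probability measure $\mu$ on $G$ equivalent to Haar measure. For a bounded Borel function $\phi:G\to\mathbb R$ put $P\phi(g)=\int\phi(gh)\,d\mu(h)$. We call $f$ \textbf{harmonic} if it is bounded and $Pf=f$. Invariance of a function always refers to left translation, which commutes with $P$. For $a,c,c'\in G$ we have
\begin{equation}\label{E:equi}
|P\phi(ac)-P\phi(ac')|\le\|\phi\|_\infty\,\|c\mu-c'\mu\|,
\end{equation}
and $c\mapsto c\mu$ is continuous in total variation because $\mu$ has a density. In particular harmonic functions are continuous.

The \textbf{random walk from $g$} is the sequence $\omega_n=gh_1\cdots h_n$, $n\geq 0$, where the $h_i$ are independent with law $\mu$. If $f$ is harmonic, then $f(\omega_n)$ is a bounded martingale.

\subsection{Periods of Harmonic Functions}

\begin{lemma}\label{L:period}
Let $f$ be harmonic, let $\lambda,g\in G$, and let $\omega_n$ be the random walk from $g$. Suppose there is a compact set $C\subseteq G$ such that, almost surely, $f(\lambda\omega_n)\in f(\omega_nC)$ for infinitely many $n$. Then $f(\lambda g)=f(g)$.
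\end{lemma}

\begin{proof}
Put $\phi_n(c)=f(\omega_nc)-f(\omega_n)$. Since the increments of a martingale are orthogonal,
\[
\E\int_G\sum_n\phi_n(h)^2\,d\mu(h)=\sum_n\E\big(f(\omega_{n+1})-f(\omega_n)\big)^2\le\|f\|_\infty^2 .
\]
So, almost surely, $\phi_n\to0$ on a $\mu$-conull, hence dense, subset of $G$. The $\phi_n$ are equicontinuous by \eqref{E:equi}, so $\phi_n\to0$ uniformly on $C$.

By hypothesis, the bounded martingale $f(\lambda\omega_n)-f(\omega_n)$ therefore has, almost surely, a subsequence tending to $0$. As it converges almost surely, its limit is $0$. Its expectation $f(\lambda g)-f(g)$ is then $0$ as well.
\end{proof}

Let $N$ be the set of elements of $G$ under which every harmonic function is invariant. It is a closed normal subgroup, because harmonic functions are continuous and their left translates are harmonic.

\begin{corollary}\label{C:bounded}
Every $\lambda\in G$ with a relatively compact conjugacy class belongs to $N$.
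\end{corollary}

\begin{proof}
Write $\lambda\omega_n=\omega_n(\omega_n^{-1}\lambda\omega_n)$ and take for $C$ the closure of the conjugacy class.
\end{proof}

\subsection{The Liouville Property and Weak Amenability}

\begin{lemma}\label{L:liouville}
Let $\Gamma<G$ be discrete and let $\Gamma\actson(X,\nu)$ be measure-preserving. If, for almost every $x$, all $\Gamma_x$-invariant harmonic functions are constant, then the action is weakly amenable.
\end{lemma}

\begin{proof}
Choose a Borel set $D$ with $G=\bigsqcup_{\gamma\in\Gamma}\gamma D$, and define $q_x:G\to\Gamma x$ by $q_x(\gamma d)=\gamma^{-1}x$ for $d\in D$. Then $q_{\gamma x}(g)=q_x(\gamma^{-1}g)$; in particular $q_x$ is $\Gamma_x$-invariant. Let $p_n^x$ be the image of $\frac1n\sum_{k=1}^n\mu^{*k}$ under $q_x$.

Fix $\gamma\in\Gamma$ and a point $x$ as in the hypothesis. Let $u_n:\Gamma x\to[-1,1]$ be the sign of $p_n^{\gamma x}-p_n^x$, and put $f_n=\frac1n\sum_{k=1}^nP^k(u_n\circ q_x)$. Then
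\[
\|p_n^{\gamma x}-p_n^x\|_1=f_n(\gamma^{-1})-f_n(e).
\]
The $f_n$ are $\Gamma_x$-invariant, bounded by $1$ and equicontinuous by \eqref{E:equi}, and $\|Pf_n-f_n\|_\infty\le2/n$. By the Arzel\`a-Ascoli theorem, every subsequence has a further subsequence converging pointwise. The limit is harmonic and $\Gamma_x$-invariant, hence constant. Thus $f_n(\gamma^{-1})-f_n(e)\to0$, which is \eqref{E:reiter}.
\end{proof}

\section{Weak Amenability from Recurrence}\label{S:rec}

We now bring in the commensurator. Neither density nor ergodicity is needed for the first result.

\subsection{Stabilizers Act by Periods}

\begin{theorem}\label{T:key}
Let $\Gamma<G$ be a lattice, let $\Gamma<_c\Lambda<G$ with $\Lambda$ countable, and let $\Lambda\actson(X,\nu)$ be measure-preserving. For almost every $x$, every $\Gamma_x$-invariant harmonic function is $\overline{\Lambda_x}$-invariant.
\end{theorem}

\begin{proof}
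Fix $\lambda\in\Lambda$ and a compact set $K\subseteq G$. The group $\Delta=\Gamma\cap\lambda^{-1}\Gamma\lambda$ is a lattice in $G$. Let $Y$ be the quotient of $X\times G$ by the action $\gamma(x,g)=(\gamma x,\gamma g)$ of $\Delta$. The product of $\nu$ with Haar measure induces a finite measure $m$ on $Y$, invariant under right translation by $G$. Hence the map
\[
(y,h_1,h_2,\dots)\mapsto(yh_1,h_2,h_3,\dots)
\]
preserves $m\times\mu^{\mathbb N}$. Apply Poincar\'e recurrence to the set where $y$ lies in the image of $\Fix(\lambda)\times K$. For almost every $(x,g)\in\Fix(\lambda)\times K$, we find that the random walk from $g$ almost surely has infinitely many times $n$ at which
\[
\omega_n=\gamma k\qquad\text{for some $\gamma\in\Delta$ and $k\in K$ with $\gamma^{-1}x\in\Fix(\lambda)$.}
\]

At such a time, consider the commutator $s=\lambda\gamma\lambda^{-1}\gamma^{-1}$. It lies in $\Gamma$ because $\gamma\in\Delta$, and it fixes $x$ because $\lambda$ fixes both $\gamma^{-1}x$ and $x$. So $s\in\Gamma_x$, and every $\Gamma_x$-invariant harmonic function $f$ satisfies
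\[
f(\lambda\omega_n)=f(\lambda\gamma k)=f(s\gamma\lambda k)=f(\gamma\lambda k)=f(\omega_n\cdot k^{-1}\lambda k).
\]
Lemma \ref{L:period}, with $C=\{k^{-1}\lambda k:k\in K\}$, gives $f(\lambda g)=f(g)$.

The exceptional set of pairs $(x,g)$ does not depend on $f$. Let $\lambda$ run over $\Lambda$ and let $K$ run over a sequence of compact sets covering $G$. By Fubini's theorem, for almost every $x$, every such $f$ and every $\lambda\in\Lambda_x$, we have $f(\lambda g)=f(g)$ for almost all $g$. By continuity of $f$, this holds for all $g\in G$ and all $\lambda\in\overline{\Lambda_x}$.
\end{proof}

\subsection{Property $(T)$ and Finite Orbits}

\begin{lemma}\label{L:T}
A weakly amenable measure-preserving action of a countable group $\Gamma$ with property $(T)$ has finite orbits.
\end{lemma}

\begin{proof}
Otherwise we may restrict to an invariant set of positive measure and assume that all orbits are infinite. Give $R=\{(x,y):y\in\Gamma x\}$ the measure $\int\sum_{y\in\Gamma x}\delta_{(x,y)}\,d\nu(x)$. Since $\nu$ is invariant, this measure is preserved by the flip and by the action $\gamma(x,y)=(\gamma x,y)$. The unit vectors $\xi_n(x,y)=p_n^x(y)^{1/2}$ in $L^2(R)$ are almost invariant, by \eqref{E:reiter} and the inequality $|\sqrt a-\sqrt b|^2\le|a-b|$. So there is a nonzero invariant vector $\xi$. It depends only on $y$, whence $\|\xi\|^2=\int|\Gamma y|\,|\xi(y)|^2\,d\nu(y)=\infty$, a contradiction.
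\end{proof}

\subsection{General Ambient Groups}

The next statement is \cite[Theorem 5.1 and Corollary 5.2]{CP17}; it is not used in the later sections. To translate its hypothesis we quote \cite[Theorem 2.6]{ABB17}: every invariant random subgroup of a locally compact second countable group is the law of the stabilizers of some measure-preserving action.

\begin{theorem}\label{T:general}
Let $\Gamma<G$ be a lattice and let $\Gamma<_c\Lambda<G$ with $\Lambda$ countable and dense. Suppose that each ergodic measure-preserving action of $G$ has finite $\Lambda$-stabilizers or finite $\Gamma$-orbits. If an ergodic measure-preserving action $\Lambda\actson(X,\nu)$ does not have finite stabilizers, then its restriction to $\Gamma$ is weakly amenable, and has finite orbits when $G$ has property $(T)$.
\end{theorem}

\begin{proof}
Realize the law of $\overline{\Lambda_x}$ by an action of $G$, and apply the hypothesis to its ergodic components. For almost every $x$, either $\overline{\Lambda_x}\cap\Lambda$ is finite or $\overline{\Lambda_x}\cap\Gamma$ has finite index in $\Gamma$. By ergodicity $\Lambda_x$ is almost surely infinite, so $\overline{\Lambda_x}$ contains a lattice $\Delta$. By Theorem \ref{T:key}, a $\Gamma_x$-invariant harmonic function $f$ descends to the finite measure space $\Delta\backslash G$, where
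\[
\iint\big(f(yh)-f(y)\big)^2\,d\mu(h)\,dy=2\int f\,(f-Pf)\,dy=0 .
\]
Being continuous, $f$ is constant. Now apply Lemmas \ref{L:liouville} and \ref{L:T}.
\end{proof}

\section{Actions of Commensurators in Howe-Moore Groups}\label{S:HM}

It remains to determine $\overline{\Lambda_x}$. We use the Howe-Moore property through the following lemma.

\subsection{Invariant Random Subgroups of Howe-Moore Groups}

\begin{lemma}\label{L:mixing}
Let $\eta$ be an ergodic invariant random subgroup of a noncompact Howe-Moore group $G$.
\begin{enumerate}
\item[(i)] If $\eta$ has an atom, then $\eta$ is the point mass at a normal subgroup.
\item[(ii)] If $\eta\ne\delta_G$, then $\eta\{L:g\in L\}\to0$ as $g\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action of $G$ on $(S(G),\eta)$ is mixing. If $A=\{L\}$ is an atom, then $\eta(gA\cap A)$ takes only the values $0$ and $\eta(A)$ and tends to $\eta(A)^2$. So $\eta(A)=1$, and $L$ is normal. This proves (i). It also proves (ii) when there is an atom, since a proper closed normal subgroup is compact.

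If $\eta$ has no atoms, partition $S(G)$ into Borel sets $A_1,\dots,A_r$ of measure $1/r$. A subgroup containing $g$ is fixed under conjugation by $g$, so
\[
\eta\{L:g\in L\}\le\sum_{i=1}^r\eta(gA_i\cap A_i)\longrightarrow\frac1r\qquad(g\to\infty).
\]
As $r$ is arbitrary, (ii) follows.
\end{proof}

\subsection{The Dichotomy for Commensurators}

\begin{theorem}\label{T:main}
Let $\Gamma$ be a lattice in a noncompact Howe-Moore group $G$. Let $\Gamma<_c\Lambda<G$, where $\Lambda$ is countable and dense and meets each compact normal subgroup of $G$ in a finite set. If an ergodic measure-preserving action $\Lambda\actson(X,\nu)$ does not have finite stabilizers, then its restriction to $\Gamma$ is weakly amenable, and has finite orbits when $G$ has property $(T)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{L:liouville} and \ref{L:T}, it suffices to show that for almost every $x$ the $\Gamma_x$-invariant harmonic functions are constant. Let $\eta$ be the law of $\overline{\Lambda_x}$. If $\eta=\delta_G$, this is Theorem \ref{T:key}.

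Suppose that $\eta\ne\delta_G$. The set $\Sigma=\{\lambda\in\Lambda:\nu(\Fix(\lambda))>0\}$ contains almost every stabilizer, so it is infinite. For $\lambda\in\Sigma$ and $g\in G$,
\[
\eta\{L:g\lambda g^{-1}\in L\}=\eta\{L:\lambda\in L\}\ge\nu(\Fix(\lambda))>0 .
\]
By Lemma \ref{L:mixing}(ii) the conjugacy class of $\lambda$ is relatively compact, so $\lambda\in N$ by Corollary \ref{C:bounded}. The closed normal subgroup $N$ thus meets $\Lambda$ in an infinite set. It is therefore noncompact, and so $N=G$. This means that all harmonic functions on $G$ are constant.
\end{proof}

\section{Actions of Lattices in Products of Howe-Moore Groups}\label{S:prod}

We finish with the applications to products, following the reduction in \cite[\S\S 7.5--9]{CP17}. \emph{Simple} means topologically simple, and a lattice in a product is \emph{irreducible} if it projects densely to every proper subproduct. If $G_i$ is a direct factor of $G$, the map $L\mapsto L\cap G_i$ is Borel and equivariant, and the complementary factor acts trivially on its image. It therefore sends ergodic invariant random subgroups of $G$ to ergodic invariant random subgroups of $G_i$.

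\subsection{Commensurators in Products}

\begin{theorem}\label{T:commprod}
The conclusions of Theorem \ref{T:main} also hold when $G=G_1\times\dots\times G_r$ is a product of noncompact Howe-Moore groups, provided $\Lambda$ meets each proper closed normal subgroup of $G$ in a finite set.
\end{theorem}

\begin{proof}
Keep the notation $\eta$ and $\Sigma$. By Theorem \ref{T:key} and Lemmas \ref{L:liouville} and \ref{L:T}, it suffices to show that each factor $G_i$ lies in $N$ or in almost every $\overline{\Lambda_x}$.

Suppose that $G_i\not\subseteq N$. The elements whose $i$th coordinate lies in $N$ form a proper closed normal subgroup of $G$. As $\Sigma$ is infinite, some $\lambda\in\Sigma$ has $\lambda_i\notin N$. By Corollary \ref{C:bounded} there are $c_n\in G_i$ with $c_n\lambda_ic_n^{-1}\to\infty$. Then $c_n\to\infty$, and the elements $g_n=c_n\lambda c_n^{-1}\lambda^{-1}$ lie in $G_i$ and tend to infinity.

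Let $A=\{L:\lambda\in L\}$, and let $Q$ be the projection of $L^2(\eta)$ onto the $G_i$-invariant functions. Every $L\in A\cap c_nA$ contains $g_n$, and the Howe-Moore property of $G_i$ gives
\[
\eta(A\cap c_nA)\to\|Q1_A\|_2^2\ge\eta(A)^2>0 .
\]
Lemma \ref{L:mixing}(ii), applied to the law of $L\cap G_i$, shows that $L\supseteq G_i$ almost surely.
\end{proof}

\subsection{From the Lattice to the Commensurator}

\begin{lemma}\label{L:open}
Let $H$ be a finite or restricted product of simple, nondiscrete, totally disconnected Howe-Moore groups $H_j$, and let $K<H$ be compact and open. Let $\Lambda$ be countable, let $\tau:\Lambda\to H$ be a homomorphism with dense image, and put $\Gamma=\tau^{-1}(K)$. If an ergodic measure-preserving action of $\Lambda$ has finite $\Gamma$-orbits, then it has finite orbits.
\end{lemma}

\begin{proof}
Put $M_x=\overline{\tau(\Lambda_x)}$. Since $\tau(\Gamma)$ is dense in $K$ and $\Gamma_x$ has finite index in $\Gamma$, the closed subgroup $M_x\cap K$ has finite index in $K$. So $M_x$ is open for almost every $x$, and $M_x\cap H_j$ is either $H_j$ or one of the countably many compact open subgroups of $H_j$. The law of $M_x\cap H_j$ thus has an atom. The group $H_j$ is noncompact, since an infinite profinite group is not simple, so by Lemma \ref{L:mixing}(i) this law is the point mass at an open normal subgroup. That subgroup is $H_j$, as $H_j$ is simple and nondiscrete.

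The $H_j$ generate a dense subgroup of $H$, so $M_x=H$ almost surely. Then $\tau(\Lambda_x)$ meets every coset $K\tau(\lambda)$. Hence $\Lambda=\Gamma\Lambda_x$, and $\Lambda x=\Gamma x$ is finite.
\end{proof}

The relative profinite completion of $\Gamma<_c\Lambda$ is the closure of the image of $\Lambda$ in the symmetric group of $\Lambda/\Gamma$. It is totally disconnected, and the stabilizer of the trivial coset is a compact open subgroup with preimage $\Gamma$. Lemma \ref{L:open} therefore gives the following, which contains \cite[Corollaries 8.3 and 8.4]{CP17}.

\begin{corollary}
In Theorem \ref{T:main} or Theorem \ref{T:commprod}, suppose that $G$ has property $(T)$ and that the relative profinite completion is a finite or restricted product of simple nondiscrete Howe-Moore groups. Then every ergodic measure-preserving action of $\Lambda$ has finite stabilizers or finite orbits.
\end{corollary}

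\subsection{Irreducible Lattices}

\begin{theorem}\label{T:products}
Let $G$ be a product of two or more simple, nondiscrete, noncompact Howe-Moore groups. Suppose that some factor is totally disconnected, that some factor has property $(T)$, and that all connected factors have property $(T)$. Then every ergodic measure-preserving action of an irreducible lattice $\Lambda<G$ has finite stabilizers or finite orbits.
\end{theorem}

\begin{proof}
Each factor is connected or totally disconnected. Let $G_0$ be the product of the connected factors or, if there are none, a single factor with property $(T)$. Then $G=G_0\times H$, where $G_0$ has property $(T)$ and $H$ is a nonempty product of totally disconnected factors.

A closed normal subgroup $M$ of a subproduct is itself a subproduct. Indeed, the factors have trivial center, so if $M$ projects nontrivially to a factor $G_i$, then $[M,G_i]\subseteq M\cap G_i$ is nontrivial and $G_i\subseteq M$. For a proper subproduct $G'$, the discrete group $\Lambda\cap G'$ is normalized by the dense projection of $\Lambda$ to $G'$. It is therefore normal in $G'$, and so trivial. It follows that $\Lambda$ projects injectively onto a dense subgroup of $G_0$ which meets every proper closed normal subgroup of $G_0$ trivially.

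Choose a compact open subgroup $K<H$ and put $\Gamma=\Lambda\cap(G_0\times K)$. This is a lattice in the open subgroup $G_0\times K$, so it projects to a lattice in $G_0$. Moreover $\Gamma<_c\Lambda$, since $K<_cH$. By Theorem \ref{T:commprod} applied in $G_0$, an ergodic measure-preserving action of $\Lambda$ has finite stabilizers or finite $\Gamma$-orbits. In the second case it has finite orbits, by Lemma \ref{L:open} applied to the projection $\Lambda\to H$.
\end{proof}

\end{document}
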